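\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\StabAut}{\operatorname{Aut}^{(\infty)}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Eig}{\mathfrak{Eig}}
\newcommand{\StabEig}{\mathfrak{Eig}^{(\infty)}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Rational eigenvalues without minimality]{Rational eigenvalues and the stabilized automorphism group without minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Espinoza and Jones-Baro proved that, among minimal systems with a non-trivial rational eigenvalue, the stabilized automorphism group determines the rational eigenvalues. We prove this for all transitive systems with such an eigenvalue, and show that the first-order theory of the group suffices. This follows from a theorem that assumes no transitivity at all. For transitive systems, the eigenvalues are determined even by any quotient of the group whose center has index greater than $24$, and this bound is sharp. We also obtain a sharp version for transitive actions of $\Z^d$.
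\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a homeomorphism of a compact metric space $X$. The homeomorphisms of $X$ that commute with $T$ form the \emph{automorphism group} $\Aut(T)$ of the system $(X,T)$. Since the work of Hedlund \cite{Hed} and of Boyle, Lind and Rudolph \cite{BLR}, a recurring question has been how much of the dynamics can be read from this group. Hartman, Kra and Schmieding \cite{HKS} asked the same question of the \emph{stabilized automorphism group}
\[
\StabAut(T)=\bigcup_{n\geq1}\Aut(T^n).
\]
For mixing shifts of finite type, Schmieding \cite{Sch} recovered the entropy from it, up to a rational factor. Epperlein and Schmieding \cite{ES} then studied to what extent isomorphisms between these groups are spatial.

Another line of work concerns the set
\[
\Eig(T)=\{m\geq1 : e^{2\pi i/m}\text{ is a continuous eigenvalue of }T\}.
\]
It was begun by Jones-Baro \cite{JB} for odometers and Toeplitz subshifts. Espinoza and Jones-Baro \cite[Theorem 1.1]{EJB} proved that two \emph{minimal} systems with isomorphic stabilized automorphism groups have the same rational eigenvalues, provided that each has one different from $1$. Their argument needs every cyclic almost-partition to come from an eigenvalue, and in \cite[Section 5.1]{EJB} they give transitive examples for which it breaks down. We show that the conclusion nevertheless holds for all transitive systems, and under a weaker assumption on the groups.

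\begin{theorem}\label{thm:transitive}
Let $(X,T)$ and $(Y,S)$ be transitive systems with $\Eig(T)\neq\{1\}$ and $\Eig(S)\neq\{1\}$. If $\StabAut(T)$ and $\StabAut(S)$ are isomorphic, or only elementarily equivalent, then $\Eig(T)=\Eig(S)$.
\end{theorem}

There is no conflict with the examples of \cite{EJB}, which have no rational eigenvalue other than $1$.

Transitivity can be removed as well. Since all the powers $T^n$ have the same stabilized group, the invariant must then be stabilized too. A \emph{cyclic partition} of size $m$ for a homeomorphism $R$ is a partition into $m$ clopen sets that $R$ permutes cyclically. Put
\[
\StabEig(T)=\left\{m\geq1 :
\begin{array}{l}
\text{some homeomorphism $R$ of $X$, with $R^k=T^n$ for}\\
\text{some $k,n\geq1$, has a cyclic partition of size $m$}
\end{array}\right\}.
\]
For transitive systems this set is $\Eig(T)$ (Proposition \ref{prop:transitive}). Call $T$ \emph{nowhere periodic} if no positive power of $T$ is the identity on a non-empty clopen set. This holds whenever the aperiodic points are dense, and so for every infinite transitive system.

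\begin{theorem}\label{thm:general}
For each $m\geq1$ there is a first-order sentence $\Phi_m$ in the language of groups with the following property. For every nowhere periodic system $(X,T)$ with $\StabEig(T)\neq\{1\}$,
\[
m\in\StabEig(T)\iff \StabAut(T)\text{ satisfies }\Phi_m .
\]
In particular, two such systems with isomorphic stabilized automorphism groups have the same set $\StabEig$.
\end{theorem}

Theorems \ref{thm:transitive} and \ref{thm:general} are proved in Section \ref{sec:recover}. Examples there show that neither hypothesis of Theorem \ref{thm:general} can be dropped.

In the transitive case, a quotient of the group is usually enough. The next result is proved in Section \ref{sec:quotients}.

\begin{theorem}\label{thm:quotient}
Let $(X,T)$ and $(Y,S)$ be transitive systems with $\Eig(T)\neq\{1\}$ and $\Eig(S)\neq\{1\}$. Suppose that $\StabAut(T)$ and $\StabAut(S)$ have isomorphic, or elementarily equivalent, quotients whose centers have index greater than $24$. Then $\Eig(T)=\Eig(S)$. This fails if index $24$ is allowed.
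\end{theorem}

For instance, when $Y$ is infinite, a surjective homomorphism $\StabAut(T)\to\StabAut(S)$ forces $\Eig(T)=\Eig(S)$.

Lastly, Section \ref{sec:Zd} treats actions of $\Z^d$. The stabilized group now consists of the homeomorphisms that commute with $n\Z^d$ for some $n\geq 1$. The rational eigenvalues of a transitive action $T$ form a group $E(T)$ of finite-order characters of $\Z^d$.

\begin{theorem}\label{thm:Zd}
Let $T$ and $S$ be transitive actions of $\Z^d$ and $\Z^{d'}$ with $E(T)$ and $E(S)$ non-trivial. If their stabilized automorphism groups are isomorphic, then there are finite subgroups $F\leq E(T)$ and $F'\leq E(S)$ such that
\[
|F|=|F'|\qquad\text{and}\qquad E(T)/F\cong E(S)/F'.
\]
\end{theorem}

For free odometers this is due to Cortez and Urria \cite{CU}, who state it in dual form and allow non-abelian acting groups. They also prove the converse for free odometers, so the relation between $E(T)$ and $E(S)$ cannot be improved.

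Our main tool is Theorem \ref{thm:reconstruction}, which reconstructs the action of $\StabAut(T)$ on the Stone space of the periodic clopen sets. Recovering a space from the supports of group elements is a classical idea; see Rubin \cite{Rub}, Giordano, Putnam and Skau \cite{GPS}, and Medynets \cite{Med}. Those results concern faithful actions with non-trivial elements supported in every non-empty open set. Our action is in general not faithful, and it may have orbits of two or three points. We use instead that every automorphism commutes with a power of $T$, the property behind Schmieding's ghost centers \cite{Sch}, and we apply it to \emph{restrictions} of powers of $T$ to periodic clopen sets.

\section{Background}

A \emph{system} is a homeomorphism of a non-empty compact metric space. It is \emph{transitive} if some two-sided orbit is dense. A transitive system has a cyclic partition of size $m$ exactly when $m\in\Eig(T)$ \cite[Proposition 3.1]{EJB}. A finite transitive system is a periodic orbit, of length $N$ say. Its stabilized group is $\Sym(N)$, and $\Eig(T)$ is the set of divisors of $N$.

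\subsection{Stone spaces}
Let $\cB$ be a Boolean algebra of subsets of a set $X$. Its \emph{Stone space} $\Omega$ is the compact space of ultrafilters of $\cB$. We identify members of $\cB$ with clopen subsets of $\Omega$, and integer combinations of their indicator functions with locally constant functions on $\Omega$. A group of permutations of $X$ that preserves $\cB$ acts on $\Omega$ by homeomorphisms.

\subsection{Algebraic background}
We write $H\wr\Sym(n)=H^n\rtimes\Sym(n)$ and call $H^n$ the \emph{base}. The non-trivial normal subgroups of $\Sym(n)$ are among $\Sym(n)$, the alternating group $A_n$ and, for $n=4$, the Klein group. All of them are transitive.

Two groups are \emph{elementarily equivalent}, written $G\equiv G'$, if they satisfy the same first-order sentences. Besides \L o\'s's theorem, we use two results from \cite[Section 6.1]{CK}.
\begin{itemize}
\item \emph{The Keisler--Shelah theorem.} Elementarily equivalent groups have isomorphic ultrapowers.
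\item \emph{The separation theorem.} If two disjoint classes of groups are each closed under isomorphisms and ultraproducts, then some sentence holds in all groups of the first class and in none of the second.
\end{itemize}

\section{Rational eigenvalues and periodic clopen sets}

We first isolate the properties of $\StabAut(T)$ that we need, in a form that passes to ultraproducts.

\subsection{Admissible triples}

\begin{definition}\label{def:triple}
Let $\cB$ be a Boolean algebra of subsets of a non-empty set $X$, and let $G$ be a group of permutations of $X$ preserving $\cB$. An element of $G$ is \emph{nowhere periodic} if none of its positive powers is the identity on a non-empty member of $\cB$. The triple $(X,\cB,G)$ is \emph{full} if it satisfies (A1) below, and \emph{admissible} if it satisfies all three conditions.
\begin{enumerate}
\item[(A1)] If $U_1,\dots,U_r\in\cB$ and $g_1,\dots,g_r\in G$ are such that $(U_i)$ and $(g_iU_i)$ both partition $X$, then the map equal to $g_i$ on each $U_i$ lies in $G$.
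\item[(A2)] Given finitely many elements of $G$ and finitely many members of $\cB$, some nowhere periodic $t\in G$ commutes with these elements and preserves each of these sets.
\item[(A3)] $X$ is the disjoint union of three members of $\cB$, possibly empty, each disjoint from one of its own images under $G$.
\end{enumerate}
The \emph{spectrum} of a full triple is the set of $m\geq1$ for which there are $\rho\in G$ and $U\in\cB$ such that $\rho^m=1$ and $U,\rho U,\dots,\rho^{m-1}U$ partition $X$.
\end{definition}

We write $\Omega$ for the Stone space of $\cB$ and $K$ for the kernel of the action of $G$ on $\Omega$. Condition (A3) implies that no point of $\Omega$ is fixed by all of $G$.

Condition (A1) supplies three kinds of elements of $G$.
\begin{itemize}
\item If $gU=U$, the \emph{restriction} $g_U$ equals $g$ on $U$ and the identity elsewhere.
\item If $gU\cap U=\emptyset$, the \emph{swap} $\tau_{g,U}$ equals $g$ on $U$, $g^{-1}$ on $gU$, and the identity elsewhere. Two points of one orbit in $\Omega$ can thus be exchanged by an involution that fixes any given finite set of other points.
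\item If $f$ is an integer combination of indicators of members of $\cB$ and $f\circ t=f$, we put $t^f(x)=t^{f(x)}(x)$. In particular $t^{1_U}=t_U$.
\end{itemize}
If $t$ is nowhere periodic, $f$ and $f'$ are $t$-invariant, and $g$ commutes with $t$, then
\begin{equation}\label{eq:rules}
t^ft^{f'}=t^{f+f'},\qquad g\,t^fg^{-1}=t^{f\circ g^{-1}},\qquad t^f=t^{f'}\Rightarrow f=f'.
\end{equation}

\begin{lemma}\label{lem:spectrum}
An integer $m\geq 1$ is in the spectrum of a full triple if and only if some element of $G$ induces a free action of $\Z/m\Z$ on $\Omega$. If the spectrum is not $\{1\}$, then \textup{(A3)} holds.
\end{lemma}

\begin{proof}
The forward implication is clear. Suppose that $\rho$ induces a free action. Cover $\Omega$ by clopen sets $W_1,\dots,W_r$ with $\rho^jW_i\cap W_i=\emptyset$ for $0<j<m$, and put
\[
U=\bigcup_i\Big(W_i\setminus\bigcup_{l<i}\bigcup_{j=0}^{m-1}\rho^jW_l\Big).
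\]
Then $U,\dots,\rho^{m-1}U$ is a partition and $\rho^mU=U$. Replacing $\rho$ by $\rho^{1-m}$ on $\rho^{m-1}U$ gives an element of order $m$ that permutes these sets in the same way.

For the last claim, let $m\geq2$ be in the spectrum. Color the sets $\rho^jU$ with three colors so that cyclically consecutive sets get different colors. The union of each color class is disjoint from its image under $\rho$.
\end{proof}

\subsection{The triple of a system}

For a system $(X,T)$, let $\cB_n$ be the algebra of $T^n$-invariant clopen sets. Put $\cB=\bigcup_n\cB_n$, $G_n=\Aut(T^n)$ and $G=\StabAut(T)$. As $G_n$ preserves $\cB_n$, the group $G$ preserves $\cB$.

\begin{proposition}\label{prop:system}
The triple $(X,\cB,G)$ is full and its spectrum is $\StabEig(T)$. It is admissible if $T$ is nowhere periodic and $\StabEig(T)\neq\{1\}$.
\end{proposition}

\begin{proof}
Given finitely many elements of $G$ and members of $\cB$, some $T^n$ commutes with the former and preserves the latter. This gives (A1), and it gives (A2) when $T$ is nowhere periodic.

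Suppose that $R^k=T^n$ and that $U,\dots,R^{m-1}U$ is a cyclic partition for $R$. Then $R\in G$ and $U\in\cB$. Replacing $R$ by $R^{1-m}$ on $R^{m-1}U$ shows that $m$ is in the spectrum. Conversely, let $\rho$ and $U$ be as in Definition \ref{def:triple}, and choose $T^n$ commuting with $\rho$ and preserving $U$. Then $R=\rho T^n$ has a cyclic partition of size $m$, and $R^m=T^{nm}$.

Finally, (A3) follows from Lemma \ref{lem:spectrum}.
\end{proof}

The wreath products in the next statement appear in \cite[Theorems 1.3 and 1.4]{EJB} under additional hypotheses. Using atoms of $\cB_n$ in place of transitive components makes these hypotheses unnecessary.

\begin{proposition}\label{prop:transitive}
Let $(X,T)$ be transitive.
\begin{enumerate}
\item The algebra $\cB_n$ is finite, and $T$ permutes its atoms cyclically. Denote their number by $N_n$.
\item We have $\Eig(T)=\StabEig(T)=\{m : m\text{ divides some }N_n\}$.
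\item The action $\pi_n\colon G_n\to\Sym(N_n)$ on the atoms makes $G_n$ a wreath product with base $\ker\pi_n$. If $N=|\Omega|$ is finite, then $G$ is a wreath product $H\wr\Sym(N)$ with base $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The finite group $\Z/n\Z$ acts on $\cB_n$, so each finite subset of $\cB_n$ lies in a finite invariant subalgebra. The only $T$-invariant clopen sets are $\emptyset$ and $X$. Hence the atoms of such a subalgebra form a single orbit, and there are at most $n$ of them. It follows that $\cB_n$ itself is finite.

(2) By (1), every divisor of $N_n$ is the size of a cyclic partition, so it lies in $\Eig(T)\subseteq\StabEig(T)$. Let $m\in\StabEig(T)$, take $\rho$ and $U$ as in Definition \ref{def:triple}, and choose $n$ with $\rho\in G_n$ and $U\in\cB_n$. The $m$ sets $\rho^jU$ contain equally many atoms of $\cB_n$, so $m$ divides $N_n$.

(3) Let $A$ be an atom of $\cB_n$. The map $(x,i)\mapsto T^ix$ identifies $A\times\{0,\dots,N_n-1\}$ with $X$, and $T^n$ acts on the first coordinate only. The elements of $G_n$ are exactly the maps that permute the copies of $A$ and apply an element of $\Aut(T^n|_A)$ to each. When $\cB$ is finite, the same argument applies to $G$ and the atoms of $\cB$, with $H=\StabAut(T^N|_A)$.
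\end{proof}

\section{Key algebraic properties of admissible triples}\label{sec:algebra}

Throughout this section, $(X,\cB,G)$ and $(Y,\cB',G)$ are admissible triples with the same abstract group $G$. Their Stone spaces are $\Omega$ and $\Omega'$, and the kernels are $K$ and $K'$. The letter $U$ always denotes a member of $\cB$, and $V$ a member of $\cB'$. Thus $g_U$ is formed in $X$ and $g_V$ in $Y$. Each lemma also holds with the two triples interchanged.

Let $\Omega_*\subseteq\Omega$ and $\Omega'_*\subseteq\Omega'$ be the sets of points whose orbits have at least three points. The goal of the section is the following.

\begin{theorem}\label{thm:reconstruction}
We have $K=K'$, and there is a $G$-equivariant homeomorphism $\Omega_*\to\Omega'_*$. Moreover, the two triples have the same spectrum.
\end{theorem}

We begin with three consequences of (A2).

\begin{lemma}\label{lem:periodic}
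Given $U$ and $V$, there is a finite set $F\subseteq G$ with the following property. If $t$ is nowhere periodic on $X$, commutes with $F$ and preserves $U$, then $t_UV=V$.
\end{lemma}

\begin{proof}
Choose $r$ nowhere periodic on $X$ with $rU=U$. Then choose $s$ nowhere periodic on $Y$, commuting with $r_U$ and preserving $V$. The set $U$ is the smallest member of $\cB$ outside which $r_U$ is the identity, so $sU=U$. Put $F=\{s,s_V\}$.

Let $t$ be as in the statement and let $u=t_U$. By \eqref{eq:rules}, $u$ commutes with $s$ and with $s_Vus_V^{-1}=t_{s_VU}$. Hence $u$ commutes with
\[
s_Vus_V^{-1}u^{-1}=s^f,\qquad\text{where } f=1_V-1_{uV}.
\]
By \eqref{eq:rules} in $Y$, we get $f\circ u^{-1}=f$. Therefore $2f=f+f\circ u^{-1}=1_V-1_{u^2V}$. The right side takes values in $\{-1,0,1\}$, so $f=0$.
\end{proof}

\begin{lemma}\label{lem:disjoint}
If $g\in G$ is the identity on $Y\setminus V$ and $h\in G$ is the identity on $V$, then no point of $\Omega$ is moved by both $g$ and $h$.
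\end{lemma}

\begin{proof}
Otherwise there is a non-empty $U$ disjoint from $gU$ and from $hU$. By (A2) and Lemma \ref{lem:periodic}, there is $t$, nowhere periodic on $X$, that commutes with $g$ and $h$, preserves $U$, and satisfies $t_UV=V$. The element
\[
t_U\,g\,t_U^{-1}g^{-1}=t^{1_U-1_{gU}}
\]
is the identity on $Y\setminus V$, so it commutes with $h$. By \eqref{eq:rules}, $h$ preserves the function $1_U-1_{gU}$. Hence $hU=U$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:S3}
Suppose that $U_0\neq\emptyset$, $U_1=g_1U_0$ and $U_2=g_2U_0$ are disjoint. Then the group $\Delta\cong\Sym(3)$ generated by $\tau_{g_1,U_0}$ and $\tau_{g_2,U_0}$ has no orbit of size two in $\Omega'$.
\end{lemma}

\begin{proof}
Suppose that $\{a,b\}$ is such an orbit. The even elements of $\Delta$ fix $a$ and $b$, and the odd ones exchange them. Take $V$ containing $a$ but not $b$. By (A2) and Lemma \ref{lem:periodic}, there is $s$, nowhere periodic on $Y$, that commutes with $\Delta$ and preserves $V$, and such that $s_V$ preserves each $U_i$.

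The six elements $\delta s_V\delta^{-1}=s_{\delta V}$, $\delta\in\Delta$, commute with each other and preserve each $U_i$. The restriction of $\delta s_V\delta^{-1}$ to $U_i$ depends only on the set $\delta^{-1}U_i$. Each of $U_0,U_1,U_2$ arises as this set for one even $\delta$ and one odd $\delta$. On the rest of $X$, all six elements agree with $s_V$. So the product over the even $\delta$ equals the product over the odd $\delta$, and \eqref{eq:rules} gives
\[
\sum_{\delta\text{ even}}1_{\delta V}=\sum_{\delta\text{ odd}}1_{\delta V}.
\]
At the point $a$ this reads $3=0$.
\end{proof}

The next lemma locates in $\Omega'$ the part of an involution that moves a given point of $\Omega$.

\begin{lemma}\label{lem:locate}
Let $g\in G$ satisfy $g^2\in K'$, and let $\omega\in\Omega$ be moved by $g$. There is $a\in\Omega'$ with $ga\neq a$ such that $g_V\omega=g\omega$ for every $g$-invariant $V$ containing $a$.
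\end{lemma}

\begin{proof}
For a partition of $Y$ into $g$-invariant sets $V_1,\dots,V_r$ we have $g=g_{V_1}\cdots g_{V_r}$. By Lemma \ref{lem:disjoint}, the factors move disjoint subsets of $\Omega$. So exactly one factor moves $\omega$, and it sends $\omega$ to $g\omega$. Thus the $g$-invariant $V$ with $g_V\omega=g\omega$ form an ultrafilter in the algebra of $g$-invariant members of $\cB'$. By compactness they have a common point $a\in\Omega'$, and they are then exactly the $g$-invariant sets containing $a$.

It remains to prove that $ga\neq a$. Say that $b\in\Omega'$ \emph{controls} $\xi\in\Omega$ if, for every $V$ containing $b$, some element that is the identity on $Y\setminus V$ moves $\xi$. This relation is $G$-invariant. By Lemma \ref{lem:disjoint}, each $\xi$ is controlled by at most one point.

Suppose that $ga=a$. Every $V$ containing $a$ contains the $g$-invariant neighborhood $V\cap gV$ of $a$, so $a$ controls both $\omega$ and $g\omega$. Any other point $\xi$ of the orbit $G\omega$ equals $kg\omega$ for some swap $k$ fixing $\omega$. By uniqueness $ka=a$, so $a$ controls $\xi$. Thus $a$ controls the whole orbit, and by uniqueness it is fixed by $G$. This contradicts (A3).
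\end{proof}

Applied to $g\in K'$, the lemma shows that $g$ moves no point of $\Omega$. By symmetry,
\begin{equation}\label{eq:kernel}
K=K'.
\end{equation}
In particular, Lemma \ref{lem:disjoint} remains true if we only assume that $g$ fixes each point of $\Omega'\setminus V$ and that $h$ fixes each point of $V\subseteq\Omega'$. Indeed, $g$ and $h$ then agree modulo $K'$ with $g_V$ and $h_{Y\setminus V}$.

By a \emph{pair} we mean a set of two distinct points in one orbit.

\begin{definition}
Let $e\subseteq\Omega$ and $e'\subseteq\Omega'$ be pairs, and let $g\in G$ satisfy $g^2\in K$. We say that $g$ \emph{matches} $e$ with $e'$ if $g$ exchanges the points of $e$, exchanges the points of $e'$, and:
\begin{enumerate}
\item[(i)] $g_V$ exchanges the points of $e$ for every $g$-invariant $V\supseteq e'$;
\item[(ii)] $g_U$ exchanges the points of $e'$ for every $g$-invariant $U\supseteq e$.
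\end{enumerate}
The pairs are \emph{matched} if some $g$ matches them. This relation is $G$-invariant.
\end{definition}

\begin{lemma}\label{lem:exists}
If $g^2\in K$ and $g$ exchanges the points of a pair $e\subseteq\Omega$, then $g$ matches $e$ with some pair of $\Omega'$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:locate} to a point of $e$ and put $e'=\{a,ga\}$. Since $g_V^2\in K'=K$, condition (i) holds.

Let $U\supseteq e$ be $g$-invariant. The two factors of $g=g_Ug_{X\setminus U}$ move disjoint subsets of $\Omega'$, so one of them exchanges the points of $e'$. Suppose that it is $g_{X\setminus U}$. The set of points of $\Omega'$ moved by this element is open, so it contains a $g$-invariant $V\supseteq e'$. Then $g_U$ fixes each point of $V\subseteq\Omega'$. But $g_U$ and $g_V$ both move the points of $e$, contrary to the remark after \eqref{eq:kernel}. This proves (ii).
\end{proof}

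\begin{lemma}\label{lem:intersect}
If $e_1,e_2$ are matched with $e_1',e_2'$ respectively, then $|e_1\cap e_2|=|e_1'\cap e_2'|$. Consequently, matching is an equivariant bijection between the pairs of $\Omega$ and the pairs of $\Omega'$.
\end{lemma}

\begin{proof}
Let $g_i$ match $e_i$ with $e_i'$. If $e_1\cap e_2=\emptyset$, choose disjoint sets $U_i\supseteq e_i$ with $g_iU_i=U_i$. The element $(g_i)_{U_i}$ moves the points of $e_i'$, so $e_1'\cap e_2'=\emptyset$ by Lemma \ref{lem:disjoint}. The converse follows by symmetry.

Again by symmetry, it remains to rule out that $e_1\cap e_2=\{\omega\}$ while $e_1'=e_2'$. In that case choose $U_0\ni\omega$ with $U_0$, $g_1U_0$ and $g_2U_0$ disjoint. The swap $\tau_{g_i,U_0}$ agrees modulo $K$ with the restriction of $g_i$ to $U_0\cup g_iU_0$. By (ii) and \eqref{eq:kernel}, both swaps exchange the points of $e_1'$. This contradicts Lemma \ref{lem:S3}.

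Every pair is exchanged by a swap, so it is matched with some pair by Lemma \ref{lem:exists}. That pair is unique by what we have just proved.
\end{proof}

We now pass from pairs to points, as in Whitney's reconstruction of a graph from its line graph \cite{Wh}.

\begin{proof}[Proof of Theorem \ref{thm:reconstruction}]
The first claim is \eqref{eq:kernel}.

Let $\omega\in\Omega_*$. There are at least two pairs containing $\omega$, and any two of the pairs matched with them meet in exactly one point. So the latter pairs either have a unique common point or are the three sides of a triangle.

Suppose that $\{\omega,\omega_1\}$, $\{\omega,\omega_2\}$, $\{\omega,\omega_3\}$ are matched with $\{a,b\}$, $\{a,c\}$, $\{b,c\}$, respectively. By (ii), some element of $G$ exchanges $\omega$ with $\omega_1$, exchanges $a$ with $b$, and fixes $\omega_2$. Applying it to the second matching shows that $\{\omega_1,\omega_2\}$ is matched with a pair containing $b$. The disjoint pair $\{\omega,\omega_3\}$ is also matched with a pair containing $b$. This contradicts Lemma \ref{lem:intersect}.

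Hence there is a unique common point $\theta(\omega)$. It lies in two distinct pairs, so it belongs to $\Omega'_*$. The map $\theta\colon\Omega_*\to\Omega'_*$ is equivariant, and the same construction with the triples interchanged gives its inverse.

Given $\omega\in\Omega_*$, choose $g_1,g_2$ with $\omega$, $g_1\omega$, $g_2\omega$ distinct. Every small enough $U\ni\omega$ lies in $\Omega_*$ and is the set of points moved by both $\tau_{g_1,U}$ and $\tau_{g_2,U}$. By equivariance, $\theta(U)$ is the set of points of $\Omega'_*$ moved by both, which is open. So $\theta$ is open, and by symmetry it is a homeomorphism.

Finally, let $m\geq2$ and let $\rho$ induce a free action of $\Z/m\Z$ on $\Omega'$. Then $\rho^m\in K$, and the induced action on $\Omega_*$ is free because of $\theta$. By (A3), every orbit outside $\Omega_*$ is a pair $e$. The pair $e'$ matched with $e$ is $G$-invariant. Therefore $m=2$ and $\rho$ exchanges the points of $e'$. By Lemma \ref{lem:exists}, $\rho$ matches $e'$ with a pair of $\Omega$, and this pair must be $e$. So $\rho$ exchanges the points of $e$. Thus the action on $\Omega$ is free. By Lemma \ref{lem:spectrum} and symmetry, the spectra coincide.
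\end{proof}

\section{Recovering rational eigenvalues}\label{sec:recover}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Consider an ultraproduct of admissible triples $(X_i,\cB_i,G_i)$. The ultraproduct of the $\cB_i$ is an algebra of subsets of the ultraproduct of the $X_i$. The ultraproduct of the $G_i$ acts faithfully on this set and preserves this algebra. Conditions (A1) and (A3) hold by \L o\'s's theorem. For (A2), choose a suitable nowhere periodic element in each coordinate; the resulting element is nowhere periodic, by \L o\'s's theorem applied to each of its powers. So the ultraproduct is admissible. Moreover, having $m$ in the spectrum is a first-order property of a triple.

Let $\mathcal C_m$ be the class of groups isomorphic to the group of an admissible triple whose spectrum contains $m$. Define $\mathcal C'_m$ in the same way, using spectra that omit $m$. Both classes are closed under isomorphisms and ultraproducts, and they are disjoint by Theorem \ref{thm:reconstruction}. The separation theorem gives a sentence $\Phi_m$ that is true throughout $\mathcal C_m$ and false throughout $\mathcal C'_m$. Proposition \ref{prop:system} completes the proof.
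\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transitive}]
If $X$ and $Y$ are infinite, both systems are nowhere periodic, and we apply Theorem \ref{thm:general} and Proposition \ref{prop:transitive}(2). Otherwise one group is finite, so both are finite of the same order. An infinite transitive system has an infinite stabilized group. Hence both systems are periodic orbits, and $|X|!=|Y|!$ gives the result.
\end{proof}

\subsection{Necessity of the hypotheses}

\subsubsection{Example 1}
The eigenvalue hypothesis is needed on both systems. Let $Y=\Z\cup\{\infty\}$ with $S(k)=k+1$. Let $X$ be the closure of $\{(k,k):k\in\Z\}$ in $Y\times\widehat\Z$, where $\widehat\Z$ is the profinite completion of $\Z$, and let $T$ add $1$ to both coordinates. Both systems are infinite and transitive. We have $\Eig(S)=\{1\}$, while $\Eig(T)$ contains every positive integer.

In both spaces the isolated points form a dense copy of $\Z$. Restriction therefore embeds each stabilized group into the group of permutations $g$ of $\Z$ for which $g(k)-k$ is periodic. Every such $g$ extends continuously to $Y$. It also extends to $X$, because a periodic function on $\Z$ extends to a locally constant function on $\widehat\Z$. So the two groups are isomorphic. These systems are not minimal, and we do not address the conjecture in \cite{EJB} that minimal examples exist.

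\subsubsection{Example 2}
Nowhere periodicity cannot be dropped from Theorem \ref{thm:general}. By \cite{dGW}, every finite group is the homeomorphism group of a metric continuum with more than one point. Take such continua $C$ and $D$ for $\Z/2\Z$ and for the trivial group. Let $X$ consist of three copies of $C$, and let $Y$ consist of four isolated points and two copies of $D$. Let $T$ and $S$ be the identity maps. The stabilized groups are the two sides of
\begin{equation}\label{eq:cube}
(\Z/2\Z)\wr\Sym(3)\cong\Sym(4)\times\Sym(2),
\end{equation}
each of which is the symmetry group of the cube. However, $\StabEig(T)=\{1,3\}$ and $\StabEig(S)=\{1,2\}$.

\section{Quotients of the stabilized automorphism group}\label{sec:quotients}

Call a group \emph{large} if its center has index greater than $24$. This is a first-order property. It is shown in \cite[Section 4]{EJB} that a wreath product $H\wr\Sym(n)$ with $H\neq\{1\}$ and $n\geq2$ determines $n$. We need a version of this for large quotients.

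If $Q$ is a quotient of $H\wr\Sym(n)$, we write $H_1,\dots,H_n$ for the images of the factors of the base, and $B=H_1\cdots H_n$.

\begin{lemma}\label{lem:central}
If the image in $Q$ of some element outside the base centralizes $B$, then $B$ is central in $Q$.
\end{lemma}

\begin{proof}
The elements whose images centralize $B$ form a normal subgroup. Its projection to $\Sym(n)$ is non-trivial, hence transitive. So for any $i\neq j$ it contains an element $h\sigma$ with $h\in H^n$ and $\sigma(i)=j$. This element conjugates $H_i$ onto $H_j$, whence $H_i=H_j$. Since $H_i$ and $H_j$ commute, $B$ is abelian. Then the image of $\sigma$ centralizes $B$, so the $i$-th and $j$-th copies of any element of $H$ have the same image. Thus the image of $\Sym(n)$ centralizes $B$.
\end{proof}

\begin{lemma}\label{lem:small}
If $2\leq k<n\leq4$, then $H\wr\Sym(n)$ and $L\wr\Sym(k)$ have no large common quotient.
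\end{lemma}

\begin{proof}
Let $Q$ be such a quotient. As $[Q:B]\leq24$, the subgroup $B$ is not central. By Lemma \ref{lem:central}, the kernel of $H\wr\Sym(n)\to Q$ lies in the base. So there is a surjection $\pi\colon Q\to\Sym(n)$ with kernel $B$. Let $C=L_1\cdots L_k$ be the image of $L^k$, and put $R=\pi(C)$.

The subgroups $\pi(L_j)$ are conjugate and commute with each other. Non-abelian subgroups of $\Sym(4)$ have abelian centralizers, so the $\pi(L_j)$ are abelian, and so is $R$. Also $R$ is normal of index at most $k!<n!$. Hence $R$ is $A_3$ or the Klein group. It acts regularly and has index $(n-1)!$. From
\[
(n-1)!=[Q:\pi^{-1}(R)]\leq[Q:C]\leq k!
\]
we get $k=n-1$ and $C=\pi^{-1}(R)\supseteq B$. The family of the $\pi(L_j)$ is invariant under conjugation. So either they all equal $R$, or they are the three subgroups of order $2$ of the Klein group. In both cases $P=L_2\cdots L_k$ satisfies $\pi(P)=R$.

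We claim that $B$ is abelian. Choose $x\in L_1$ and $y\in P$ with $1$, $\pi(x)$, $\pi(y)$ distinct. Let $a,b\in H_1$, and put $a'=xa^{-1}x^{-1}$ and $b'=yb^{-1}y^{-1}$. Since $L_1$ and $P$ are normal in $C$, we have $aa'\in L_1$ and $bb'\in P$, so these two elements commute. By regularity of $R$, we have $a'\in H_i$ and $b'\in H_j$ with $1,i,j$ distinct. It follows that $ab=ba$, which proves the claim.

Next we show that $L_1$ is abelian. The subgroup $L_1\cap B$ commutes with $B$ and with $P$, so it is central in $C=BP$. This settles the case where $\pi(L_1)$ is cyclic. Otherwise $k=3$ and every $\pi(L_j)$ equals $R$. Given $x_1,y_1\in L_1$, choose $x_2\in L_2$ and $y_3\in L_3$ with $x_1x_2,\,y_1y_3\in B$. These two products commute, so $x_1$ and $y_1$ commute.

Thus $C$ is abelian and properly contains $B$. By Lemma \ref{lem:central}, $B$ is central, a contradiction.
\end{proof}

For larger degrees we use a uniform form of the simplicity of $A_n$.

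\begin{lemma}\label{lem:uniform}
There is a constant $c$ with the following property. If $n\geq5$ and $a,b,g\in\Sym(n)$ are non-trivial, then there is a product $w$ of at most $c$ conjugates of $g^{\pm1}$ such that $waw^{-1}$ does not commute with $b$.
\end{lemma}

\begin{proof}
The $A_n$-conjugates of $a$ generate a group containing $A_n$, and the centralizer of $A_n$ is trivial. So $waw^{-1}b(x)\neq bwaw^{-1}(x)$ for some $w\in A_n$ and some point $x$. This inequality involves at most four values of $w$. We may therefore replace $w$ by an even permutation moving at most ten points, which is a product of at most eight $3$-cycles.

Some $3$-cycle does not commute with $g$. Their commutator is a product of two conjugates of $g^{\pm1}$, and it is a non-trivial element of a standard copy of $A_5$ or $A_6$. By simplicity, a $3$-cycle is a product of at most $360$ of its conjugates. So $c=8\cdot2\cdot360$ works.
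\end{proof}

Call an element $u$ of a group $Q$ \emph{thin} if some conjugate of $u$ commutes with $wuw^{-1}$ for every product $w$ of at most $c$ conjugates of $u^{\pm1}$. Let $\kappa(Q)$ be the set of products of three thin elements. It is defined by a first-order formula without parameters. We also consider the following first-order property of a group:
\begin{equation}\label{eq:star}
\begin{array}{l}
\text{for all $a,b\neq1$, there is a product $w$ of at most $c$ twelfth powers}\\
\text{such that $waw^{-1}$ does not commute with $b$.}
\end{array}
\end{equation}

\begin{proposition}\label{prop:definable}
Let $(X,T)$ be transitive, and suppose that $\Omega$ has at least five points. Let $Q=G/M$ be a non-abelian quotient of $G=\StabAut(T)$. Then $M\subseteq K$ and $\kappa(Q)=K/M$. Moreover, $G/K$ satisfies \eqref{eq:star}.
\end{proposition}

\begin{proof}
We use the notation of Proposition \ref{prop:transitive}. We have $K\cap G_n\subseteq\ker\pi_n$. If $g\notin K$, then $g\in G_n$, $\pi_n(g)\neq1$ and $N_n\geq5$ for all sufficiently divisible $n$.

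Suppose that $M\not\subseteq K$. For sufficiently divisible $n$, the group $\pi_n(M\cap G_n)$ then contains the alternating group. So the image of $\ker\pi_n$ has index at most $2$ in the image of $G_n$, and it is central there by Lemma \ref{lem:central}. The images of these $G_n$ are therefore abelian, and so is $Q$. This contradiction gives $M\subseteq K$.

Let $u\in G\setminus K$ and let $v$ be a conjugate of $u$. Apply Lemma \ref{lem:uniform} with $a=g=\pi_n(u)$ and $b=\pi_n(v)$, for a suitable $n$, and lift to $G_n$. We obtain a product $w$ of at most $c$ conjugates of $u^{\pm1}$ such that the commutator of $wuw^{-1}$ and $v$ is not in $K$. So $uM$ is not thin, and $\kappa(Q)\subseteq K/M$. The same argument, with $g$ a $5$-cycle, proves \eqref{eq:star} for $G/K$, since a $5$-cycle is a twelfth power.

Conversely, (A3) holds by Lemma \ref{lem:spectrum}. Each element of $K$ is the product of its restrictions to the three sets in (A3). Let $u\in K$ be the restriction to one of these sets $U$, and let $gU\cap U=\emptyset$. Any product $w$ of conjugates of $u^{\pm1}$ lies in $K$. So $wuw^{-1}$ is the identity outside $U$, and it commutes with $gug^{-1}$. Hence $uM$ is thin.
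\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quotient}]
Let $Q\equiv Q'$ be large quotients of $G=\StabAut(T)$ and $G'=\StabAut(S)$. Put $N=|\Omega|$ and $N'=|\Omega'|$, with the value $\infty$ for an infinite space. We may assume that $N\geq N'\geq2$. If $N=N'<\infty$, then we are done by Proposition \ref{prop:transitive}(2).

Suppose first that $N\leq4$. Then $Q$ and $Q'$ are quotients of wreath products with $\Sym(N)$ and $\Sym(N')$, respectively. The same is true of their ultrapowers, which are again large. The Keisler--Shelah theorem and Lemma \ref{lem:small} give $N=N'$.

Now let $N\geq5$. By Proposition \ref{prop:definable} and elementary equivalence, $\kappa(Q')$ is a normal subgroup and $Q'/\kappa(Q')\equiv G/K$. This group is non-trivial and satisfies \eqref{eq:star}. But \eqref{eq:star} fails in every non-trivial quotient of $L\wr\Sym(k)$ with $2\leq k\leq4$, because twelfth powers lie in the image $L_1\cdots L_k$ of the base. If this image is non-trivial, take non-trivial $a\in L_1$ and $b\in L_2$. If it is trivial, take any $a=b\neq1$. Hence $N'\geq5$, and Proposition \ref{prop:definable} gives
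\[
G/K\equiv G'/K'.
\]
The group $G/K$ is $\Sym(N)$ if $N$ is finite, and it is infinite otherwise. So either $N=N'<\infty$, or both are infinite. In the latter case $(\Omega,T)$ is an infinite transitive system, so $T$ is nowhere periodic on $\Omega$. The triple $(\Omega,\cB,G/K)$ is then admissible, and by Lemma \ref{lem:spectrum} its spectrum is $\Eig(T)$. The same holds for $S$. The sentences $\Phi_m$ detect the spectrum of every admissible triple, so $\Eig(T)=\Eig(S)$.

For sharpness, let $(X,T)$ be the product of a Sturmian subshift and a cycle of length $3$. A Sturmian subshift is totally minimal and has stabilized group $\Z$ \cite{HKS}. So $(X,T)$ is minimal, $\Eig(T)=\{1,3\}$, and $G\cong\Z\wr\Sym(3)$. By \eqref{eq:cube}, $G$ surjects onto $\Sym(4)$, whose center has index $24$. This is the stabilized group of a cycle of length $4$.
\end{proof}

To justify the remark after Theorem \ref{thm:quotient}, let $Y$ be infinite and let $V$ belong to a cyclic partition of size $m\geq2$. No positive power of $(S^m)_V$ commutes with $S$, so $\StabAut(S)$ is large.

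\section{Transitive actions of \texorpdfstring{$\Z^d$}{Zd}}\label{sec:Zd}

Let $T=(T^v)_{v\in\Z^d}$ be a transitive action on a compact metric space $X$. Let $\cB_n$ be the algebra of clopen sets invariant under $n\Z^d$, and let $G_n$ be the group of homeomorphisms commuting with $n\Z^d$. Define $\cB$, $G$ and $\Omega$ as before. The proofs of (A1) and of parts (1) and (3) of Proposition \ref{prop:transitive} apply, with $\Z^d/n\Z^d$ in place of $\Z/n\Z$. Thus $\cB_n$ is finite, $\Z^d$ acts transitively on its atoms, and $G_n$ induces every permutation of them.

After a base point is chosen, the atoms of $\cB_n$ form a finite quotient of $\Z^d$. Their inverse limit $\Omega$ is a profinite abelian group, on which $\Z^d$ acts by translations through a homomorphism $\iota\colon\Z^d\to\Omega$ with dense image.

\begin{lemma}\label{lem:Zd}
The group $E(T)$ is isomorphic to the dual of $\Omega$. For each $g\in G$, the function $\omega\mapsto g\omega-\omega$ is locally constant on $\Omega$.
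\end{lemma}

\begin{proof}
Characters of $\Omega$ pull back to eigenfunctions on $X$ with rational eigenvalues. Conversely, let $f$ be an eigenfunction for a character $\chi$ of order $n$. Then $f^n$ is invariant, hence a non-zero constant, and the level sets of $f$ belong to $\cB_n$. So $\chi$ is trivial on the stabilizer of an atom of $\cB_n$, and it comes from a character of $\Omega$.

If $g\in G_n$, the continuous function $g\omega-\omega$ is invariant under translation by the closure of $\iota(n\Z^d)$. This subgroup has finite index, so it is open.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Zd}]
By Lemma \ref{lem:Zd} and duality, it suffices to find isomorphic open subgroups of the same index in $\Omega$ and $\Omega'$. Their annihilators are the required $F$ and $F'$.

If $X$ is infinite, some $T^v$ has infinite order. A power of $T^v$ that is the identity on a non-empty open set fixes a point of a dense orbit, hence the whole orbit, hence all of $X$. So $T^v$ is nowhere periodic, and its powers give (A2). As $E(T)$ is non-trivial, some $\cB_n$ has at least two atoms, and (A3) follows from Lemma \ref{lem:spectrum}. Thus the triple is admissible and $G$ is infinite. If $X$ is finite, then $\Omega=X$ and $G=\Sym(X)$. So if one of the spaces is finite, then $|\Omega|=|\Omega'|<\infty$, and the trivial subgroups suffice.

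Suppose that both spaces are infinite. All orbits in $\Omega$ are dense, so $\Omega_*$ is empty if $|\Omega|=2$ and equals $\Omega$ otherwise. By Theorem \ref{thm:reconstruction}, either $|\Omega|=|\Omega'|=2$ and we are done, or there is an equivariant homeomorphism $\theta\colon\Omega\to\Omega'$.

The rest of the argument parallels the odometer case in \cite{CU}. Let $v_1,\dots,v_d$ generate $\Z^d$. By Lemma \ref{lem:Zd} for $S$, the functions
\[
\omega\mapsto\theta(\omega+\iota(v_j))-\theta(\omega)
\]
are locally constant. So they are all invariant under translation by some open subgroup $W\leq\Omega$. Equivalently, for each $w\in W$ the function $\omega\mapsto\theta(\omega+w)-\theta(\omega)$ is invariant under translation by each $\iota(v_j)$. By density it is a constant $\alpha(w)$. The map $\alpha\colon W\to\Omega'$ is a continuous injective homomorphism, and $\theta$ carries the cosets of $W$ bijectively onto the cosets of $\alpha(W)$. Hence $\alpha(W)$ is an open subgroup isomorphic to $W$ and of the same index.
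\end{proof}

\end{document}
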